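\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}

\title{Induced $4$-cycles in graphs of given density:\\ Sharp bounds and extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{induced $4$-cycle density} of a graph is the probability that four random vertices induce $C_4$. Liu, Mubayi and Reiher conjectured that, at every edge density $x\ge\frac12$, it is maximized by the complete multipartite graphs that minimize the number of triangles. They verified this for $x=1-\frac1k$. We prove the following results.
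\begin{itemize}
\item The conjecture holds at every edge density. This determines the whole feasible region of the induced $4$-cycle.
\item The extremal graph limits are exactly the joins of equal independent sets with one further part, which is a complete bipartite graph plus isolated vertices.
\item Every graph satisfies a sharp inequality that bounds its kites and triangles from below in terms of its order, size and fourth spectral moment.
\end{itemize}
The proofs rest on a sparsest weighted vertex set and on an exact identity for the effect of adding a vertex.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a simple graph with $n$ vertices, $m$ edges, $t(G)$ triangles and adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Supersaturation asks how many copies of a subgraph are forced once $G$ passes an extremal threshold. Chen, Li and Tang \cite{CLT} studied this question above Nosal's threshold $\lambda_1>\sqrt m$. They obtained sharp counts of triangles and of \emph{kites} $C_4^+$, that is, $4$-cycles with a chord. The booksize problem discussed there has since been settled in \cite{ZYZZ}, and odd cycles were treated in \cite{FLZ,LLS}.

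As pointed out in \cite{CLT}, eigenvalues and degrees count triangles and $4$-cycles, but there is no such formula for kites. To pass from $4$-cycles to kites, one has to control the $4$-cycles without a chord. \emph{Our aim is to determine how many such cycles a graph of given order and size can have.}

The model for an answer is Razborov's theorem \cite{Raz08}, which gives the minimum triangle density at every edge density. Nikiforov \cite{Nik} and Reiher \cite{Rei} extended it to all cliques, and versions with a prescribed clique density appeared recently in \cite{MWZ,LLZ}. The extremal curves consist of infinitely many arcs. Symmetrization, as used by Bollob\'as \cite{Bol}, detects only the endpoints of these arcs. We show that the induced $4$-cycle has a curve of the same kind, with the same extremal construction.

\subsection{The maximum density of induced $4$-cycles}

The \emph{feasible region} of a graph $F$ is the set of limit points of the pairs (edge density, induced $F$-density) of large graphs. Liu, Mubayi and Reiher \cite{LMR} began its systematic study. They observed that it had not been determined for any $F$ on at least four vertices, apart from cliques and independent sets.

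Let $I(x)$ be the largest limiting induced $4$-cycle density at edge density $x$. It is proved in \cite{LMR} that $I(x)=\frac32x^2$ for $x\le\frac12$, and that
\begin{equation}\label{eq:old}
I(x)\le 3x(1-x)^2\qquad\text{for } x\ge\tfrac12,
\end{equation}
with equality when $x=1-\frac1k$ for an integer $k\ge2$.

To describe the remaining densities, let $n>0$ and $0<p<n^2$ be real. Let $k\ge2$ be the integer with $n^2/k\le p<n^2/(k-1)$. There are unique reals $0<b\le a$ such that
\[
(k-1)a+b=n,\qquad (k-1)a^2+b^2=p;
\]
explicitly, $a=\frac1k\bigl(n+\sqrt{(kp-n^2)/(k-1)}\,\bigr)$. We call $(k,a,b)$ the \emph{type} of $(n,p)$, and put
\[
\Gamma(n,p):=p^2-(k-1)a^4-b^4,\qquad \Gamma(n,0)=\Gamma(n,n^2):=0 .
\]
The function $\Gamma$ is continuous, and $\Gamma(sn,s^2p)=s^4\Gamma(n,p)$ for $s>0$.

If $(1,1-x)$ has type $(k,a,b)$, then the complete $k$-partite graph with part proportions $a,\dots,a,b$ has limiting edge density $x$ and limiting induced $4$-cycle density $3\Gamma(1,1-x)$. It is the extremal graph in Razborov's theorem.

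\begin{conjecture}[Liu--Mubayi--Reiher \cite{LMR}]\label{conj}
For every $x\in[\frac12,1]$, we have $I(x)=3\Gamma(1,1-x)$.
\end{conjecture}

To our knowledge, the conjecture was open for every $x\in(\frac12,1)$ not of the form $1-\frac1k$. Our main result proves it.

\begin{theorem}\label{thm:main}
Every graphon with edge density $x$ has induced $4$-cycle density at most $3\Gamma(1,1-x)$. Hence Conjecture~\ref{conj} holds, and the feasible region of $C_4$ is
\[
\{(x,y):0\le x\le1,\ \ 0\le y\le3\Gamma(1,1-x)\}.
\]
\end{theorem}

\begin{remark}
By convexity, $(k-1)a^4+b^4>(1-x)^3$ whenever $b<a$. So Theorem~\ref{thm:main} improves \eqref{eq:old} at every density strictly between $1-\frac1{k-1}$ and $1-\frac1k$, for all $k\ge3$. For example, $I(0.6)\approx0.257$, while \eqref{eq:old} gives $0.288$.
\end{remark}

\subsection{The extremal graphs}

Let $0<x<1$, and let $(k,a,b)$ be the type of $(1,1-x)$. We write $\mathcal H(x)$ for the family of $\{0,1\}$-valued graphons that have, up to null sets, a partition $V_1\cup\dots\cup V_{k-2}\cup U$ with the following properties.
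\begin{itemize}
\item Each $V_i$ is independent, has measure $a$, and is complete to all other parts.
\item There is a partition $U=X\cup Y\cup O$ with $|X||Y|=ab$ such that the edges inside $U$ are exactly the pairs between $X$ and $Y$.
\end{itemize}

\begin{theorem}\label{thm:equality}
A graphon with edge density $x\in(0,1)$ attains equality in Theorem~\ref{thm:main} if and only if it belongs to $\mathcal H(x)$.
\end{theorem}

\begin{remark}
When $b<a$, the measure of $X$ can be any number in $[b,a]$, so the conjectured construction belongs to a continuous family of maximizers. In the triangle problem, $U$ may carry any triangle-free graph with the right number of edges \cite{PR}. Thus every maximizer of induced $4$-cycles minimizes triangles, but the converse fails.
\end{remark}

\subsection{Counting kites from the spectrum}

For finite graphs, Theorem~\ref{thm:main} has the following consequence. Copies of $C_4^+$ need not be induced.

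\begin{corollary}\label{cor}
Every graph $G$ has at most $\frac18\Gamma(n,n^2-2m)$ induced $4$-cycles. Moreover,
\[
8\,\#C_4^+(G)+12\,t(G)\ \ge\ \sum_{i=1}^n\lambda_i^4-\Gamma(n,n^2-2m)+24\,\#K_4(G).
\]
The last inequality is an equality for every complete multipartite graph $K_{a,\dots,a,b}$ with $b\le a$.
\end{corollary}

\paragraph{Proof overview.}
We use induction on $k$. Put $q=k-2$ and $J=qa$. In the conjectured extremal graph, every vertex set of measure $J+z$, with $z\ge0$, contains at most $qa^2+z^2$ ordered non-adjacent pairs. We call a graphon with this property \emph{$(q,a)$-dense}.

An induced $4$-cycle consists of a non-edge together with a second non-edge in its common neighborhood. Denseness therefore bounds the number of such cycles through a vertex. The key estimate, Theorem~\ref{thm:local}, shows that this bound is sharp at every vertex of degree at least $J$. There are then two cases.
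\begin{itemize}
\item If the graphon is not $(q,a)$-dense, we increase $a$ until it is, and take a set $S$ on which denseness is tight. The induction hypothesis applies to $S$. Every vertex outside $S$ has degree at least $J$ into $S$, so the key estimate controls the addition of these vertices.
\item If it is $(q,a)$-dense, we decrease the weight of the vertices of large degree. The key estimate shows that a worst counterexample would become worse.
\end{itemize}
The second step is the variational principle of Razborov \cite{Raz07,Raz08}; see also \cite{Nik,Rei}. Following the largest root of a polynomial attached to the graph goes back to Fisher \cite{Fis}, although here the root is maximized over all vertex sets. As in \cite{CLT}, we arrange the argument around an exact identity with a nonnegative deficit term.

\paragraph{Organization.}
Section~\ref{sec:tools} develops the two general tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:equality} and Corollary~\ref{cor} in Section~\ref{sec:eq}. Section~\ref{sec:end} lists open problems.

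\section{Surplus and deficit}\label{sec:tools}

A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$ on an atomless standard probability space. We use two standard facts \cite{Lov}. Graphons are exactly the limits of graph sequences of growing order with convergent subgraph densities. They form a compact space on which these densities are continuous.

A \emph{weight} is a measurable function $h:\Omega\to[0,1]$. Sets are identified with their indicators, $\one$ is the constant weight, and $\supp h=\{h>0\}$. Write $W_v=W(v,\cdot)$, and define
\begin{gather*}
|h|=\int h,\qquad d_h(v)=|hW_v|,\qquad D_h(v)=|h|-d_h(v),\\
e(h)=\frac12\int h\,d_h,\qquad p(h)=\int h\,D_h=|h|^2-2e(h),\\
c_h(v)=\int\bigl(1-W(v,u)\bigr)\,h(u)\,p(hW_vW_u)\,du,\qquad c(h)=\int h\,c_h .
\end{gather*}
Thus $p$ counts ordered non-adjacent pairs. The quantity $c$ counts quadruples $(v,u,v',u')$ in which $vu$ and $v'u'$ are non-edges and the other four pairs are edges. The edge density of $W$ is $1-p(\one)$, and its induced $4$-cycle density is $3c(\one)$.

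We abbreviate $\Gamma(|h|,p(h))$ to $\Gamma(h)$, so that our goal is $c(\one)\le\Gamma(\one)$. If $|h|>0$, then $W$ is also a graphon with respect to the measure of density $h/|h|$. We call it $W[h]$. Its values of $p$, $c$ and $\Gamma$ are $p(h)/|h|^2$, $c(h)/|h|^4$ and $\Gamma(h)/|h|^4$.

Fix an integer $q\ge0$ and a real $a>0$ with $J:=qa\le1$. The \emph{surplus} of a weight $h$ is
\[
\sigma(h)=\sigma_a(h):=\tfrac12\bigl(qa^2+(|h|-J)^2-p(h)\bigr).
\]
This equals $e(h)-J|h|$ plus a constant, so
\begin{equation}\label{eq:add}
\sigma(h+g)=\sigma(h)+\int g\,(d_h-J)+e(g).
\end{equation}
We call $W$ \emph{$(q,a)$-dense} if $\sigma(h)\ge0$ for all weights $h$ with $|h|\ge J$. A weight of mass less than $J$ can be increased to mass $J$ without decreasing $p$. Hence a $(q,a)$-dense graphon satisfies
\begin{equation}\label{eq:dense}
p(h)\le qa^2+(|h|-J)_+^2\qquad\text{for every weight } h,
\end{equation}
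where $z_+=\max\{z,0\}$.

We shall compare $c$ with the polynomial
\[
\Psi_a(n,p):=2qa^2p-q(q+1)a^4+\tfrac12\bigl(qa^2+(n-qa)^2-p\bigr)^2 .
\]
Write $\Psi_a(h)=\Psi_a(|h|,p(h))$. The last term of $\Psi_a(h)$ is $2\sigma(h)^2$.

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item[(i)] If $q\ge1$ and $0\le y\le a$, then $\Psi_a$ and $\Gamma$ agree at $(qa+y,\,qa^2+y^2)$.
\item[(ii)] If $(|h|,p(h))$ has type $(q+2,a,b)$, then $\sigma(h)=ab$ and $\Psi_a(h)=\Gamma(h)$.
\item[(iii)] Put $\varphi_n(a)=(q+1)a^2+(n-(q+1)a)^2$. Then $\varphi_n$ is strictly increasing for $a\ge n/(q+2)$, and
\[
\frac{\partial}{\partial a}\Psi_a(n,p)=2q\,\bigl(n-(q-1)a\bigr)\bigl(p-\varphi_n(a)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both functions equal $q(q-1)a^4+2qa^2y^2$. In (ii), we have $2\sigma(h)=(a+b)^2-a^2-b^2$, and both functions equal $q(q+1)a^4+2(q+1)a^2b^2$.

For (iii), note that $\varphi_n'(a)=2(q+1)((q+2)a-n)$. Put $u=n-qa$ and $\sigma=\frac12(qa^2+u^2-p)$, so that $\partial\sigma/\partial a=q(a-u)$. Then
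\[
\frac{\partial\Psi_a}{\partial a}=4q\bigl(ap-(q+1)a^3+\sigma(a-u)\bigr)=4q(a+u)\bigl(a(u-a)-\sigma\bigr),
\]
and $2a(u-a)-2\sigma=p-\varphi_n(a)$.
\end{proof}

The \emph{deficit} of a vertex $v$ with respect to $h$ is
\[
\Phi_h(v):=qa^2D_h(v)+\bigl(d_h(v)-J\bigr)\sigma(h)-c_h(v).
\]
Our first tool shows that the deficit is nonnegative at vertices of large degree.

\begin{theorem}\label{thm:local}
Let $W$ be $(q,a)$-dense, let $h$ be a weight, and suppose that $y:=d_h(v)-J\ge0$. Then $\Phi_h(v)\ge0$. More precisely, put
\[
N=hW_v,\quad Z=h-N,\quad z(u)=d_N(u)-J,\quad Z^+=Z\cdot\one_{\{z>0\}},\quad Z^0=Z-Z^+ .
\]
Then
\begin{equation}\label{eq:deficit}
\begin{aligned}
\Phi_h(v)={}&\int Z(u)\bigl(qa^2+z(u)_+^2-p(NW_u)\bigr)\,du+\int Z^+z\,(y-z)\\
&+y\Bigl(\sigma(h-Z^+)+\int Z^+d_{Z^0}+e(Z^+)\Bigr).
\end{aligned}
\end{equation}
Both integrands in the first line are nonnegative, and so are the three terms in the last bracket.
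\end{theorem}

\begin{proof}
By definition, $D_h(v)=|Z|$ and $c_h(v)=\int Z(u)\,p(NW_u)\,du$. Since $h-Z^+=N+Z^0$, formula \eqref{eq:add} gives
\begin{equation}\label{eq:split}
\sigma(h)=\sigma(h-Z^+)+\int Z^+z+\int Z^+d_{Z^0}+e(Z^+).
\end{equation}
Substituting these three expressions into $\Phi_h(v)$ yields \eqref{eq:deficit}.

We have $|NW_u|=J+z(u)$, so the first integrand is nonnegative by \eqref{eq:dense}. The second is nonnegative because $z(u)\le|N|-J=y$. Finally, $|h-Z^+|\ge|N|\ge J$, so $\sigma(h-Z^+)\ge0$ by denseness. The other two terms are clearly nonnegative.
\end{proof}

Our second tool identifies the deficit as a derivative. Put $F_a(h):=c(h)-\Psi_a(h)$.

\begin{theorem}\label{thm:identity}
Let $h_s=h+sg$ be a segment of weights, where $g$ may take either sign. Then
\begin{equation}\label{eq:deriv}
\frac{d}{ds}F_a(h_s)=-4\int g\,\Phi_{h_s}.
\end{equation}
Consequently, if $W$ is $(q,a)$-dense and $S$ is a weight with $d_S\ge J$ almost everywhere on $\supp(\one-S)$, then $F_a(\one)\le F_a(S)$.
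\end{theorem}

\begin{proof}
The four vertices of an induced $4$-cycle play symmetric roles, so $c(h_s)$ has derivative $4\int g\,c_{h_s}$. The derivatives of $p(h_s)$ and $\sigma(h_s)$ are $2\int gD_{h_s}$ and $\int g(d_{h_s}-J)$. This gives \eqref{eq:deriv}.

For the consequence, take $h_s=S+s(\one-S)$ with $0\le s\le1$. Almost everywhere on $\supp(\one-S)$ we have $d_{h_s}\ge d_S\ge J$, and hence $\Phi_{h_s}\ge0$ by Theorem~\ref{thm:local}. So $F_a(h_s)$ is nonincreasing.
\end{proof}

\section{The Liu--Mubayi--Reiher conjecture}\label{sec:main}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We show by induction on $k\ge2$ that
\begin{equation}\label{eq:ind}
c(\one)\le\Gamma(\one)\qquad\text{for every graphon with } p(\one)\ge1/k .
\end{equation}
The only case not covered by \eqref{eq:ind} is $p(\one)=0$, and then $c(\one)=0$.

Let $k=2$, and take $q=0$. Then $J=0$ and $\sigma=e$, so every graphon is $(0,a)$-dense. Theorem~\ref{thm:identity} with $S=0$ gives $c(\one)\le2e(\one)^2$. The right-hand side equals $\Gamma(\one)$ when $p(\one)\ge\frac12$.

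Now let $k\ge3$, assume \eqref{eq:ind} for $k-1$, and put $q=k-2$. In the next two claims, $W$ is a graphon with $p:=p(\one)\in[\frac1k,\frac1{k-1})$, and $(k,a,b)$ is the type of $(1,p)$.

\begin{claim}\label{cl:sparse}
If $W$ is not $(q,a)$-dense, then $c(\one)<\Gamma(\one)$.
\end{claim}

\begin{proof}[Proof of claim]
Consider all pairs $(\alpha,h)$, where $h$ is a weight, such that
\[
a\le\alpha\le1/q,\qquad |h|\ge q\alpha,\qquad \sigma_\alpha(h)\le0 .
\]
Such a pair exists by assumption. The weights form a weakly compact subset of $L^2(\Omega)$. Both $|h|$ and $e(h)$ are weakly continuous on this set, the latter because the integral operator with kernel $W$ is compact. Hence there is a pair $(\alpha,S)$ with $\alpha$ maximal. We have $\alpha<1/q$, since otherwise $S=\one$ and $\sigma_\alpha(S)=\frac12(\frac1q-p)>0$.

First, $W$ is $(q,\alpha)$-dense. Indeed, suppose that $|h|\ge q\alpha$ and $\sigma_\alpha(h)<0$. After increasing $h$ slightly if necessary, we have $|h|>q\alpha$. Then $\alpha$ can also be increased slightly, a contradiction. It follows that $\alpha>a$ and $\sigma_\alpha(S)=0$.

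Second, $y:=|S|-q\alpha$ lies in $[0,\alpha]$. Indeed, $\partial\sigma_\alpha(S)/\partial\alpha=q(\alpha-y)$, so $y>\alpha$ would again allow us to increase $\alpha$. Now
\[
p(S)=q\alpha^2+y^2\ge\frac{|S|^2}{q+1}=\frac{|S|^2}{k-1}.
\]
The induction hypothesis for $W[S]$ and Lemma~\ref{lem:calc}(i) give $c(S)\le\Gamma(S)=\Psi_\alpha(S)$. That is, $F_\alpha(S)\le0$.

Third, $d_S\ge q\alpha$ almost everywhere on $\supp(\one-S)$. To see this, let $g=(\one-S)\cdot\one_{\{d_S<q\alpha\}}$. By denseness and \eqref{eq:add},
\[
0\le\sigma_\alpha(S+sg)=s\int g\,(d_S-q\alpha)+s^2e(g)\qquad(0\le s\le1).
\]
Letting $s\to0$ shows that $g=0$ almost everywhere.

Theorem~\ref{thm:identity} now gives $F_\alpha(\one)\le F_\alpha(S)\le0$. Since $\varphi_1(a)=p$ and $a\ge\frac1{q+2}$, Lemma~\ref{lem:calc}(iii) shows that $\Psi_\beta(1,p)$ is strictly decreasing in $\beta$ on $[a,1/q]$. Using Lemma~\ref{lem:calc}(ii), we conclude that
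\[
c(\one)\le\Psi_\alpha(1,p)<\Psi_a(1,p)=\Gamma(\one). \qedhere
\]
\end{proof}

\begin{claim}\label{cl:dense}
Suppose that $W$ is $(q,a)$-dense and maximizes $c(\one)-\Gamma(\one)$ among the graphons with $p(\one)\ge1/k$. Suppose also that the maximum $\Delta$ is nonnegative. Then $\Delta=0$, and some vertex $v$ satisfies $d_\one(v)>J$ and $\Phi_\one(v)=0$.
\end{claim}

\begin{proof}[Proof of claim]
Let $A=\{v:D_\one(v)\le p\}$. This set has positive measure, as $p$ is the average of $D_\one$. Since $p=(q+1)a^2+b^2\le a$, every $v\in A$ satisfies
\[
d_\one(v)\ge1-a=J+b>J .
\]
So $\Phi_\one\ge0$ on $A$, by Theorem~\ref{thm:local}.

For small $s>0$, put $h_s=\one-s\one_A$, $n_s=|h_s|$ and $p_s=p(h_s)$. We first check that $p_s\ge pn_s^2$. If $D_\one$ is constant almost everywhere, then so is $h_s$, and equality holds. Otherwise
\[
p_s-pn_s^2=2s\int_A(p-D_\one)+O(s^2),
\]
and the integral is positive. Hence, for small $s$, the pair $(n_s,p_s)$ has a type $(k,a_s,b_s)$ with the same $k$, and $a_s\to a$ as $s\to0$. Comparing $W$ with $W[h_s]$ gives
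\begin{equation}\label{eq:max}
c(h_s)-\Gamma(h_s)\le\Delta n_s^4=\Delta-4s|A|\Delta+O(s^2).
\end{equation}

Next we replace $\Gamma$ by $\Psi_a$. Both $a$ and $a_s$ are at least $n_s/k$, so $\varphi_{n_s}$ is monotone between them. Moreover, $\varphi_{n_s}(a_s)=p_s$ and $\varphi_{n_s}(a)=p_s+O(s)$. By Lemma~\ref{lem:calc}(iii), the derivative of $\Psi_\beta(n_s,p_s)$ with respect to $\beta$ is $O(s)$ for $\beta$ between $a$ and $a_s$. Therefore
\[
\Gamma(h_s)=\Psi_{a_s}(h_s)=\Psi_a(h_s)+o(s).
\]
Since $F_a(\one)=\Delta$, formula \eqref{eq:deriv} yields
\[
c(h_s)-\Gamma(h_s)=F_a(h_s)+o(s)=\Delta+4s\int_A\Phi_\one+o(s).
\]
Together with \eqref{eq:max}, this gives $\int_A\Phi_\one+|A|\Delta\le0$. Both terms are nonnegative. So $\Delta=0$, and $\Phi_\one=0$ almost everywhere on $A$.
\end{proof}

Suppose that \eqref{eq:ind} fails for $k$. By compactness, $c(\one)-\Gamma(\one)$ attains a positive maximum on the graphons with $p(\one)\ge1/k$. By the induction hypothesis, a maximizer has $p(\one)<\frac1{k-1}$. It is $(q,a)$-dense by Claim~\ref{cl:sparse}, so the maximum is zero by Claim~\ref{cl:dense}. This contradiction proves \eqref{eq:ind}.

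The construction before Conjecture~\ref{conj} attains the bound. Finally, the graphons of edge density $x$ form a convex set. This set contains a clique plus isolated vertices, which has no induced $4$-cycle. By continuity, every value in $[0,3\Gamma(1,1-x)]$ occurs.
\end{proof}

\section{Extremal graphons and kites}\label{sec:eq}

\subsection{Proof of Theorem~\ref{thm:equality}}

Let $(k,a,b)$ be the type of $(1,1-x)$, and put $q=k-2$ and $J=qa$. We ignore null sets throughout.

Suppose first that $W\in\mathcal H(x)$. Then $p(U)=(a+b)^2-2ab=a^2+b^2$, so $W$ has edge density $x$. Each non-edge lies inside some $V_i$ or inside $U$, and $c(U)=2|X|^2|Y|^2$. Hence
\[
c(\one)=q(q-1)a^4+2qa^2(a^2+b^2)+2a^2b^2=\Gamma(\one).
\]

For the converse, suppose that $c(\one)=\Gamma(\one)$. We use induction on $k$.

\medskip\noindent\textbf{Step 1. A vertex with zero deficit.}
We claim that $W$ is $(q,a)$-dense and has a vertex $v$ with $y:=d_\one(v)-J>0$ and $\Phi_\one(v)=0$. For $k\ge3$, this follows from Theorem~\ref{thm:main} and Claims~\ref{cl:sparse} and~\ref{cl:dense}. For $k=2$, denseness is automatic, $\Phi_\one\ge0$ everywhere, and $\int\Phi_\one=2e(\one)^2-c(\one)=0$. So almost every vertex of positive degree has the required property.

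\medskip\noindent\textbf{Step 2. The non-neighbors of $v$.}
We use the notation of Theorem~\ref{thm:local} with $h=\one$. Every term in \eqref{eq:deficit} vanishes. In particular, $z=y$ on $\supp Z^+$, which means that $W=1$ on $\supp Z^+\times\supp N$. By \eqref{eq:split} and Lemma~\ref{lem:calc}(ii),
\[
y\,|Z^+|=\sigma(\one)=ab>0 .
\]
For $u\in\supp Z^+$ we have $NW_u=N$. The vanishing of the first term of \eqref{eq:deficit} therefore gives $p(N)=qa^2+y^2$, that is, $\sigma(N)=0$.

By denseness and \eqref{eq:add},
\[
0\le\sigma(N+sZ^0)=s\int Z^0z+s^2e(Z^0)\qquad(0\le s\le1).
\]
As $z\le0$ on $\supp Z^0$, letting $s\to0$ shows that $z=0$ there. Taking $s=1$ then gives $e(Z^0)=\sigma(\one-Z^+)=0$. We also know that $e(Z^+)=0$ and $\int Z^+d_{Z^0}=0$. Hence $W=0$ on $\supp Z\times\supp Z$.

The set $\supp Z^+$ has positive measure, is complete to $\supp N$, and has no edges to $\supp Z$. So $\supp N$ and $\supp Z$ are disjoint. Thus $N$, $Z^+$ and $Z^0$ are sets that partition $\Omega$, and $Z$ is independent.

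If $k=2$, then $J=0$. In this case $e(N)=\sigma(N)=0$, and $Z^0$ has no edges to $N$. Hence $W\in\mathcal H(x)$, with $X=Z^+$, $Y=N$ and $O=Z^0$.

\medskip\noindent\textbf{Step 3. The neighbors of $v$.}
Let $k\ge3$. Since $|Z|=a+b-y$ and $|Z^+|=ab/y$, we have
\begin{equation}\label{eq:Z0}
y\,|Z^0|=(a-y)(y-b).
\end{equation}
So $b\le y\le a$, and $(|N|,p(N))$ has type $(k-1,a,y)$. As $d_N\ge J$ on $Z$, Theorem~\ref{thm:identity} gives $F_a(N)\ge F_a(\one)=0$. By Lemma~\ref{lem:calc}(i) and Theorem~\ref{thm:main}, it follows that $c(N)=\Gamma(N)$.

By induction, $N$ is the join of independent sets $V_1,\dots,V_{q-1}$ of measure $a$ with a set $U'=X'\cup Y'\cup O'$. Here $|U'|=a+y$ and $|X'||Y'|=ay$, and the edges inside $U'$ are the pairs between $X'$ and $Y'$. Since $|X'|+|Y'|\le a+y$, both $|X'|$ and $|Y'|$ lie in $[y,a]$. We distinguish three cases.

\smallskip\noindent\textbf{Case 1: $y=b$.}
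By \eqref{eq:Z0}, $Z=Z^+$ is an independent set of measure $a$ that is complete to $N$. Taking $V_q=Z$ and $U=U'$ shows that $W\in\mathcal H(x)$.

\smallskip\noindent\textbf{Case 2: $y=a$.}
Again $Z=Z^+$, and now $|Z|=b$ and $|X'|=|Y'|=a$. So $W$ is complete multipartite with parts of measures $a,\dots,a,b$, and $W\in\mathcal H(x)$.

\smallskip\noindent\textbf{Case 3: $b<y<a$.}
By \eqref{eq:Z0}, the set $Z^0$ has positive measure. Take $u\in Z^0$ and put $R=N-NW_u$. Since $z(u)=0$, we have $|R|=y$. The first term of \eqref{eq:deficit} vanishes, so $\sigma(N-R)=0$. By \eqref{eq:add},
\[
0=\sigma(N-R)-\sigma(N)=\int R\,(J-d_N)+e(R).
\]
On $V_i$, $O'$, $X'$ and $Y'$, the function $d_N-(J-a)$ takes the values $y$, $0$, $|Y'|$ and $|X'|$, respectively. All of these are at most $a$, so $d_N\le J$ on $N$. Hence $R$ is supported on $N\cap\{d_N=J\}$.

As $|R|>0$, we may assume that $|X'|=a$. Then $|Y'|=y$, the set $O'$ is empty, and $N\cap\{d_N=J\}=Y'$. Since $|R|=y$, this forces $R=Y'$. Thus $Z^0$ is complete to $N\setminus Y'$ and has no edges to $Y'$. Taking $V_q=X'$, $X=Z^+$, $Y=Y'$ and $O=Z^0$ shows that $W\in\mathcal H(x)$. \qed

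\subsection{Proof of Corollary~\ref{cor}}

Let $c(G)$ be the number of closed walks $(v,v',u,u')$ of length four in which neither $vu$ nor $v'u'$ is an edge; here $v=u$ and $v'=u'$ are allowed. Applying Theorem~\ref{thm:main} to the graphon of $G$ gives
\[
c(G)\le\Gamma(n,n^2-2m),
\]
with equality for $K_{a,\dots,a,b}$. Each induced $4$-cycle contributes $8$ to $c(G)$, which proves the first assertion.

Let $\tau(uv)$ be the number of common neighbors of $u$ and $v$. The number of closed walks $(v,v',u,u')$ with $vu\in E(G)$ is
\[
2\sum_{uv\in E(G)}\tau(uv)^2=4\,\#C_4^+(G)+6\,t(G).
\]
The same number of walks have $v'u'\in E(G)$, and $24\,\#K_4(G)$ walks have both properties. Therefore
\[
\sum_{i=1}^n\lambda_i^4=c(G)+8\,\#C_4^+(G)+12\,t(G)-24\,\#K_4(G),
\]
and the second assertion follows. \qed

\section{Concluding remarks}\label{sec:end}

We have determined the maximum density of induced $4$-cycles at every edge density, together with all extremal graphons. Three related questions are left open.

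\paragraph{Larger cocktail party graphs.}
The complete $r$-partite graph $K_r(2)$ with parts of size two is a natural induced counterpart of the clique $K_r$, and Theorem~\ref{thm:main} is the case $r=2$. For $r\ge3$, our induction meets an obstacle. It passes through low edge densities, where a Tur\'an graph plus isolated vertices can beat $K_{a,\dots,a,b}$.

\begin{problem}
For each $r\ge3$, do the graphs $K_{a,\dots,a,b}$ maximize the induced density of $K_r(2)$ at all edge densities sufficiently close to $1$?
\end{problem}

\paragraph{An exact count.}
The inequality $c(G)\le\Gamma(n,n^2-2m)$ is attained, but $c(G)$ includes degenerate walks. For this reason, Corollary~\ref{cor} determines the maximum number of induced $4$-cycles only up to an additive $O(n^3)$. We do not determine the exact maximum for given $n$ and $m$.

\paragraph{An edge-spectral version.}
Our bound depends on the order of the graph. The results of \cite{CLT} depend only on $m$ and $\lambda_1$, which suggests the following problem.

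\begin{problem}
For $1<\rho<\sqrt2$, determine asymptotically the maximum number of induced $4$-cycles in a graph with $m$ edges and $\lambda_1\ge\rho\sqrt m$.
\end{problem}

\end{document}
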